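\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dg}{\mathrm{Dg}}
\newcommand{\dfd}{d_{\rm FD}}
\newcommand{\db}{d_{\rm B}}
\newcommand{\hdfd}{\hat{d}_{\rm FD}}
\newcommand{\hdb}{\hat{d}_{\rm B}}
\newcommand{\e}{\varepsilon}
\newcommand{\RS}{{\sf Reeb}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Local Equivalence of Reeb Graph Distances by Counting Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two different Reeb graphs may have the same extended persistence diagram,
so their bottleneck distance does not control their functional distortion
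distance. Carri\`ere and Oudot proved that it does control it when one graph
lies in a small neighborhood of the other. Their proof transforms one graph
with a simplification operator and a merge operator, then shows that the
outcome is isomorphic to the other graph. We give a shorter proof that leaves
both graphs as they are. It counts the connected components of interlevel
sets, and reads a map between the two graphs off the count. The argument
works on a larger neighborhood and improves the constant from $1/22$ to
$1/8$, both in the local equivalence and in the resulting global equivalence
of intrinsic metrics.
\end{abstract}

\section{Introduction}

The Reeb graph~\cite{Reeb46} of a real-valued function records how the
connected components of its level sets appear, merge, split and vanish. Two
such graphs can be compared through maps between them, as in the
\emph{functional distortion distance} $\dfd$~\cite{Bauer14} and the
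\emph{interleaving distance}~\cite{deSilva16}. They can also be compared
through their extended persistence diagrams~\cite{Cohen09}, using the
\emph{bottleneck distance} $\db$. The latter is easy to compute, but it
ignores how the branches and holes of a graph are attached to one another,
and it can vanish on non-isomorphic graphs.

Carri\`ere and Oudot~\cite[Theorem~3.1]{Carriere17} showed that this loss of
information does not occur locally. Let $(X,f)$ and $(Y,g)$ be Reeb graphs,
and let $a_f$ and $a_g$ be the smallest gaps between their respective
critical values. The theorem states that, for every $K\in(0,1/22]$,
\begin{equation}\label{eq:CO}
\dfd(X,Y)\leq\frac{\max\{a_f,a_g\}}{8(1+22K)}
\quad\Longrightarrow\quad
K\,\dfd(X,Y)\leq\db(X,Y)\leq 2\,\dfd(X,Y).
\end{equation}
The upper bound on $\db$ is a general stability theorem, which they take from
earlier work, as we do. The lower bound is the substance of the result.

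\subparagraph*{Our contributions.}
We give a short, self-contained proof of the lower bound, in the stronger
form
\begin{equation}\label{eq:intro}
\dfd(X,Y)<\frac{\max\{a_f,a_g\}}{5}
\quad\Longrightarrow\quad
\frac18\,\dfd(X,Y)\leq\db(X,Y).
\end{equation}
The proof rests on one observation. Suppose that $a_f\geq a_g$ and that the
diagrams are $\delta$-close. Over an interval whose endpoints stay away from
the critical values of $f$, the two graphs have the same number of
components, provided that components of $Y$ are allowed a vertical margin of
$2\delta$ in which to merge. A map $X\to Y$ of moderate distortion keeps the
components of $X$ apart, so it must reach all those of $Y$. Each point of $Y$
is thereby assigned a vertex or an edge of $X$. This assignment gives a
continuous surjection $Y\to X$ whose fibers have size $O(\delta)$, and the
bound on $\dfd$ follows.

No intermediate Reeb graph is built, and no isomorphism has to be recognized.
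Apart from the interval decomposition that defines the diagram, the proof
of~\eqref{eq:intro} uses only the standard exact sequences of homology. For
completeness, we also derive the equivalence of the induced intrinsic metrics
with the new constant.

\subparagraph*{Related work.}
The proof in~\cite{Carriere17} applies to $Y$ the simplification operator
of~\cite{Bauer14} and then the merge operator of~\cite{Carriere18}. It relies
on the analyses of both operators in those papers, bounds the distortion
caused by merging, and identifies the resulting graph with $X$ by comparing
arcs and attaching maps. Vipond~\cite{Vipond20} carries the strategy of
merging and simplifying over to multiparameter persistence modules, and
deduces an analogous local statement for Reeb graphs. For merge trees, which
have neither holes nor upward branches, Beers and Grindstaff~\cite{Beers25}
prove that the bottleneck and interleaving distances are locally equal.

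Several of our ingredients are borrowed. Two come from~\cite{Carriere17}:
collapsing a band of heights around each critical value, and telling edges
apart by the images of their midpoints. The formula for the number of
components (Lemma~\ref{lem:rank}) is a case of the known correspondence
between extended and interlevel set
persistence~\cite{Carlsson09,Bendich13,Botnan18}; we include a direct proof.
Turning a gap between critical values into an exact count is the idea behind
the Easy Bijection Lemma of~\cite{Cohen07}. Our last step, which builds a
continuous map on a fine subdivision and estimates its distortion, follows
arguments of Bauer, Bjerkevik and Fluhr~\cite{Bauer22}.

\section{Background}\label{sec:background}

Homology has coefficients in $\Z_2$, and a \emph{component} is a
path-component. For $f:X\to\R$ and an interval $I$ we put $X^I=f^{-1}(I)$,
and we write $X^{\leq u}$ and $X^{\geq u}$ for the sublevel and superlevel
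sets. For $I=[s,t]$ and $\alpha\geq0$ we put $I\pm\alpha=[s-\alpha,t+\alpha]$.
Likewise, $t\pm\alpha$ denotes the interval $[t-\alpha,t+\alpha]$.

\subsection{Reeb Graphs}

A \emph{Reeb graph} $(X,f)$ is a finite multigraph $X$ with a continuous
\emph{height} function $f:X\to\R$ that is strictly monotone on each edge. As
in~\cite{Carriere17}, graphs are connected. We also require at least one
edge; Remark~\ref{rem:degenerate} discusses both conventions. The space of
these graphs is denoted by $\RS$.

The \emph{critical values} $a_1<\dots<a_n$ of $f$ form a finite set that
contains the heights of all vertices, and $a_f=\min_{i<n}(a_{i+1}-a_i)$.
Discarding values outside $f(X)$ can only increase $a_f$, so we assume
$f(X)=[a_1,a_n]$. We subdivide $X$ so that its vertices are exactly the
points at critical heights. Every edge then joins two consecutive critical
heights.

\subsection{Extended Persistence}

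The \emph{extended persistence diagram} $\Dg(f)$~\cite{Cohen09} lists the
summands in the interval decomposition of the homology of the sublevel sets
$X^{\leq u}$, for increasing $u$, followed by the pairs $(X,X^{\geq u})$, for
decreasing $u$. We call its points \emph{features}. Each feature has a
\emph{span} $[b,d]$, where $b<d$ are critical values, and one of four types:
the \emph{trunk} ($\mathrm{Ext}_0$), a \emph{downward branch}
($\mathrm{Ord}_0$), an \emph{upward branch} ($\mathrm{Rel}_1$), or a
\emph{hole} ($\mathrm{Ext}_1$). There is exactly one trunk, and its span is
$f(X)$. By the exact sequence of the pair $(X,X^{\geq u})$, the decomposition
has the following meaning.
\begin{itemize}
\item The module $u\mapsto H_0(X^{\leq u})$ has one bar $[b,+\infty)$ for the
trunk and one bar $[b,d)$ for each downward branch.
\item The module $u\mapsto H_0(X^{\geq u})$ has one bar $(-\infty,d]$ for the
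trunk and one bar $(b,d]$ for each upward branch.
\item The holes index a basis of $H_1(X)$. Those with $d\leq u$ span the
image of $H_1(X^{\leq u})$, and those with $b\geq u$ span the image of
$H_1(X^{\geq u})$.
\end{itemize}

\subparagraph*{Counting components.}
For compact intervals $I\subseteq J$, let $r_f(I,J)$ be the number of
components of $X^J$ that meet $X^I$. This is the rank of
$H_0(X^I)\to H_0(X^J)$, and the diagram determines it.

\begin{lemma}\label{lem:rank}
Let $I=[s,t]\subseteq J=[s',t']$. Then $r_f(I,J)$ is the number of features
whose span $[b,d]$ satisfies the condition for their type:
\[
\begin{array}{ll@{\qquad}ll}
\text{trunk:} & b\leq t\text{ and }d\geq s; &
\text{downward branch:} & b\leq t\text{ and }d>t';\\[0.5ex]
\text{upward branch:} & b<s'\text{ and }d\geq s; &
\text{hole:} & b<s'\text{ and }d>t'.
\end{array}
\]
\end{lemma}

\begin{proof}
Put $M_I=H_0(X^{\leq t})\oplus H_0(X^{\geq s})$. The Mayer--Vietoris sequence
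\[
H_1(X^{\leq t})\oplus H_1(X^{\geq s})\longrightarrow H_1(X)
\xrightarrow{\ \partial_I\ }H_0(X^I)\xrightarrow{\ j_I\ }M_I
\xrightarrow{\ \kappa_I\ }H_0(X)\longrightarrow0
\]
is exact and natural in $I$. Let $E\subseteq H_0(X^J)$ and $M\subseteq M_J$
be the images of $H_0(X^I)$ and $M_I$. The terms $H_1(X)$ and $H_0(X)=\Z_2$
do not depend on $I$. Hence $E$ contains
$\operatorname{im}\partial_J=\ker j_J$, and $j_J(E)=M\cap\ker\kappa_J$ is a
hyperplane of $M$. Therefore
\[
r_f(I,J)=\dim E=\operatorname{rank}\partial_J+\dim M-1.
\]
By exactness, $\operatorname{rank}\partial_J$ counts the holes with $b<s'$
and $d>t'$. The term $\dim M$ counts the branches in the statement, and it
counts the trunk once if $b\leq t$ and once if $d\geq s$. At least one of
these two inequalities holds, so subtracting $1$ leaves the condition stated
for the trunk.
\end{proof}

\subsection{Distances for Reeb Graphs}

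Let $(X,f)$ and $(Y,g)$ be Reeb graphs, and consider partial matchings
between $\Dg(f)$ and $\Dg(g)$ that pair features of the same type. A pair
with spans $[b,d]$ and $[b',d']$ costs $\max\{|b-b'|,|d-d'|\}$, and an
unmatched feature costs $(d-b)/2$. The cost of a matching is the largest of
these numbers. The \emph{bottleneck distance} $\db(X,Y)$ is the least cost of
a matching.

For $x,x'\in X$, let $d_f(x,x')$ be the least length of an interval $I$ such
that a path in $X^I$ joins $x$ to $x'$. Define $d_g$ in the same way. Given
continuous maps $\phi:X\to Y$ and $\psi:Y\to X$, let $C(\phi,\psi)$ be the
set of pairs $(x,y)$ with $y=\phi(x)$ or $x=\psi(y)$, and put
\[
D(\phi,\psi)=\sup\big\{|d_f(x,x')-d_g(y,y')|\ :\ (x,y),(x',y')\in C(\phi,\psi)\big\}.
\]
The \emph{functional distortion distance}~\cite{Bauer14} is
\begin{equation}\label{eq:dfd}
\dfd(X,Y)=\inf_{\phi,\psi}\ \max\Big\{\tfrac12D(\phi,\psi),\
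\|f-g\circ\phi\|_\infty,\ \|f\circ\psi-g\|_\infty\Big\}.
\end{equation}

The following stability result is known. It plays no part in our proof of the
lower bound.

\begin{thm}[\cite{Bauer15,Bjerkevik21}]\label{th:stab}
All Reeb graphs $X,Y$ satisfy $\db(X,Y)\leq2\,\dfd(X,Y)$.
\end{thm}

In detail, Bauer, Munch and Wang~\cite{Bauer15} show that the interleaving
distance is at most $\dfd$. If two graphs are $\alpha$-interleaved, then
Bjerkevik's stability theorem for block decomposable
modules~\cite{Bjerkevik21} (see also~\cite{Botnan18}) matches their features,
type by type, with endpoints at most $\alpha$ apart. It leaves unmatched only
branches with $d-b\leq2\alpha$ and holes with $d-b\leq4\alpha$, so the
matching costs at most $2\alpha$.

\section{Local Equivalence}\label{sec:loc}

\begin{thm}\label{th:main}
If $\dfd(X,Y)<\max\{a_f,a_g\}/5$, then
\[
\tfrac18\,\dfd(X,Y)\leq\db(X,Y)\leq2\,\dfd(X,Y).
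\]
\end{thm}

This implies~\eqref{eq:CO} for every $K\in(0,1/22]$, since $8(1+22K)>5$ and
$K<1/8$. In view of Theorem~\ref{th:stab}, only the first inequality needs a
proof.

\subparagraph*{Convention.}
By symmetry, assume $a_f\geq a_g$, and put $a=a_f$ and $\e=a/5$. If
$\db(X,Y)\geq a/20$, then $\dfd(X,Y)<4\,\db(X,Y)$ and we are done. Otherwise,
take any $\delta$ with $\db(X,Y)<\delta<a/20$. It suffices to show that
$\dfd(X,Y)\leq8\delta$. We fix a matching of cost less than $\delta$, and
maps $\phi,\psi$ for which the maximum in~\eqref{eq:dfd} is less than $\e$.
Note that
\begin{equation}\label{eq:scales}
3\delta<\e\qquad\text{and}\qquad\e+3\delta<2\e+2\delta<a/2.
\end{equation}
Every feature of $X$ has $d-b\geq a>2\delta$, so it is matched. In particular
the two trunks are matched, and $g(Y)\subseteq[a_1,a_n]\pm\delta$.

\subsection{Proof of Theorem~\ref{th:main}}

We first compare the numbers of components of the two graphs
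(Lemma~\ref{lem:count}), then label the components in $Y$ by points of $X$
(Lemma~\ref{lem:label}). The labels define a map $p:Y\to X$
(Proposition~\ref{prop:p}), which we complete to a pair of maps of small
distortion (Proposition~\ref{prop:q}).

\subsubsection{Counting and labeling components}

Call a compact interval \emph{clear} if both its endpoints are at distance at
least $3\delta$ from each of $a_1,\dots,a_n$.

\begin{lemma}\label{lem:count}
If $I\subseteq J$ are clear, then $r_g(I,J\pm2\delta)=r_f(I,J)$.
\end{lemma}

\begin{proof}
Evaluate both sides by Lemma~\ref{lem:rank}. Each condition there compares an
endpoint of a span with an endpoint of an interval. For a feature of $X$,
these two numbers are at least $3\delta$ apart. On passing to the matched
feature of $Y$ and to the intervals $I\subseteq J\pm2\delta$, the first
number moves by less than $\delta$ and the second by at most $2\delta$. So
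matched features are either both counted or both not counted. An unmatched
feature is a branch or a hole of $Y$ with $d-b<2\delta$. It is not counted,
because its condition would force $d-b>2\delta$.
\end{proof}

Put $a_0=a_1-a$ and $a_{n+1}=a_n+a$. To each height $t\in[a_1,a_n]$ we attach
a \emph{center} $t^*$ and a \emph{window} $W_t$:
\[
\begin{array}{lll}
t^*=a_i, & W_t=[a_{i-1}+3\delta,\ a_{i+1}-3\delta] & \text{if }t=a_i,\\[0.7ex]
t^*=(a_i+a_{i+1})/2,\quad & W_t=[a_i+3\delta,\ a_{i+1}-3\delta]\quad & \text{if }a_i<t<a_{i+1}.
\end{array}
\]
We say that an interval \emph{fits} $t$ if it is clear, lies in $W_t$, and
contains $t$ in case $t$ is critical. By~\eqref{eq:scales}, both $W_t$ and
$t^*\pm\e$ fit $t$.

Let $x\in X$ have height $t$. Put $x^*=x$ if $x$ is a vertex, and otherwise
let $x^*$ be the point of height $t^*$ on the edge through $x$. The height of
$\phi(x^*)$ lies in $t^*\pm\e\subseteq W_t$, so we may define
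\[
Y_x=\text{the component of }Y^{W_t\pm2\delta}\text{ that contains }\phi(x^*).
\]
This is a closed set, and it does not change as $x$ moves along an open edge.
Moreover,
\begin{equation}\label{eq:nest}
Y_x\subseteq Y_v\quad\text{if $x$ lies on an open edge with endpoint $v$.}
\end{equation}
Indeed, $W_{f(x)}\subseteq W_{f(v)}$, and by~\eqref{eq:scales} the map $\phi$
sends the half-edge from $x^*$ to $v$ to a path in $Y^{W_{f(v)}}$.

\begin{lemma}\label{lem:label}
Let $I$ fit $t$. The sets $Y^I\cap Y_x$, for $x\in f^{-1}(t)$, are nonempty
and partition $Y^I$. Each of them lies in a single component of
$Y^{I\pm2\delta}$.
\end{lemma}

\begin{proof}
Let $W=W_t$ and $k=|f^{-1}(t)|$. Over $I$ and over $W$, the graph $X$
consists of $k$ disjoint stars if $t$ is critical, and of $k$ disjoint pieces
of edges otherwise. Thus $r_f(I,I)=r_f(I,W)=k$, and Lemma~\ref{lem:count}
gives
\begin{equation}\label{eq:k}
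r_g(I,I\pm2\delta)=r_g(I,W\pm2\delta)=k\qquad\text{for every $I$ that fits $t$.}
\end{equation}
The first equality says that two points of $Y^I$ that are connected in
$Y^{W\pm2\delta}$ are already connected in $Y^{I\pm2\delta}$. This proves the
last assertion.

Next, we show that the $k$ sets $Y_x$ are distinct. Suppose that $Y_x=Y_z$
with $x,z\in f^{-1}(t)$. By the assertion just proved, applied to the
interval $t^*\pm\e$, a path in $Y^{t^*\pm(\e+2\delta)}$ joins $\phi(x^*)$ to
$\phi(z^*)$. Its image under $\psi$ joins $\psi\phi(x^*)$ to $\psi\phi(z^*)$
in $X^{t^*\pm(2\e+2\delta)}$. The pairs $(x^*,\phi(x^*))$ and
$(\psi\phi(x^*),\phi(x^*))$ both belong to $C(\phi,\psi)$, so
$d_f(x^*,\psi\phi(x^*))<2\e$, and the same holds for $z^*$. Hence $x^*$ and
$z^*$ are connected in $X^{t^*\pm(2\e+2\delta)}$. By~\eqref{eq:scales}, the
interval $t^*\pm(2\e+2\delta)$ contains no critical value other than possibly
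$t^*$. Therefore $x^*=z^*$, and $x=z$.

The $Y_x$ are thus $k$ distinct components of $Y^{W\pm2\delta}$ that meet
$Y^W$. By~\eqref{eq:k} applied to $W$, no other component meets $Y^W$.
By~\eqref{eq:k} applied to $I$, exactly $k$ components meet
$Y^I\subseteq Y^W$, so these are all the $Y_x$.
\end{proof}

\subsubsection{Construction of the maps}

Let $\rho:[a_1,a_n]\pm3\delta\to[a_1,a_n]$ be the continuous map that equals
$a_i$ on each interval $a_i\pm3\delta$ and is affine between these intervals.
It is nondecreasing and moves every number by at most $3\delta$. Its slope is
at most $a/(a-6\delta)<3/2$. A \emph{short arc} of $X$ is a closed subarc of
an edge that contains at most one vertex.

\begin{proposition}\label{prop:p}
There is a continuous surjection $p:Y\to X$ with $f\circ p=\rho\circ g$ such
that, for every short arc $A$, the set $p^{-1}(A)$ lies in a single component
$Z_A$ of $Y^{I\pm2\delta}$, where $I=\rho^{-1}(f(A))$.
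\end{proposition}

\begin{proof}
For every $t\in[a_1,a_n]$, the interval $\rho^{-1}(t)$, which may be a single
point, fits $t$. By Lemma~\ref{lem:label}, for each $y\in Y$ there is
therefore exactly one $x\in X$ with
\begin{equation}\label{eq:p}
f(x)=\rho(g(y))\qquad\text{and}\qquad y\in Y_x,
\end{equation}
and every $x$ arises from some $y$. Setting $p(y)=x$ defines a surjection.

Suppose that pairs $(x_j,y_j)$ satisfying~\eqref{eq:p} converge to $(x,y)$.
For large $j$ we have $y_j\in Y_{x_j}\subseteq Y_x$ by~\eqref{eq:nest}. Since
$Y_x$ is closed, $(x,y)$ satisfies~\eqref{eq:p} too. So $p$ has a closed
graph, and it is continuous because $X$ is compact.

Given a short arc $A$, let $x$ be its vertex if it has one, and any of its
points otherwise. Then $I=\rho^{-1}(f(A))$ fits $f(x)$, and
$p^{-1}(A)\subseteq Y^I\cap Y_x$ by~\eqref{eq:nest} and~\eqref{eq:p}. The
last assertion of Lemma~\ref{lem:label} provides $Z_A$.
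\end{proof}

\begin{proposition}\label{prop:q}
We have $\dfd(X,Y)\leq8\delta$.
\end{proposition}

\begin{proof}
Fix $\eta>0$, and cut $X$ into finitely many short arcs $A$ with $f(A)$ of
length at most $\eta$. At each endpoint $z$ of these arcs, choose
$q(z)\in p^{-1}(z)$. Both ends of an arc $A$ are sent into $Z_A$, so we can
extend $q$ over $A$ by a path in $Z_A$. This gives a continuous map
$q:X\to Y$.

For $x\in X$, choose one of the arcs $A$ that contain $x$ and put $Z_x=Z_A$.
This path-connected set contains $q(x)$ and the nonempty fiber $p^{-1}(x)$.
Its heights are within $2\delta$ of $\rho^{-1}(f(A))$. As $\rho$ moves
numbers by at most $3\delta$ and has slope less than $3/2$, we get
\begin{equation}\label{eq:Z}
g(Z_x)\subseteq f(x)\pm(5\delta+\eta)
\qquad\text{and}\qquad
f(p(Z_x))=\rho(g(Z_x))\subseteq f(x)\pm(3\delta+\eta).
\end{equation}
In particular $\|f-g\circ q\|_\infty\leq5\delta+\eta$. Also
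$\|f\circ p-g\|_\infty=\|\rho\circ g-g\|_\infty\leq3\delta$.

Now let $(x,y),(x',y')\in C(q,p)$, so that $y\in Z_x$ and $y'\in Z_{x'}$, and
let $J$ be a compact interval.
\begin{itemize}
\item If a path $\pi$ joins $x$ to $x'$ in $X^J$, then
$Z_x\cup q(\pi)\cup Z_{x'}$ connects $y$ to $y'$. By~\eqref{eq:Z}, this set
lies in $Y^{J\pm(5\delta+\eta)}$.
\item If a path $\pi$ joins $y$ to $y'$ in $Y^J$, then
$p(Z_x\cup\pi\cup Z_{x'})$ connects $x$ to $x'$. By~\eqref{eq:Z}, the heights
$f(x)$ and $f(x')$ belong to $J\pm(5\delta+\eta)$, and this set lies in
$X^{J\pm(8\delta+2\eta)}$.
\end{itemize}
Hence $\frac12D(q,p)\leq8\delta+2\eta$, and so
$\dfd(X,Y)\leq8\delta+2\eta$. Letting $\eta\to0$ proves the proposition, and
with it Theorem~\ref{th:main}.
\end{proof}

\begin{remark}\label{rem:degenerate}
One-point graphs must be excluded, in~\eqref{eq:CO} as well as in
Theorem~\ref{th:main}: two of them at different heights have $\dfd>0$, but
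$\db=0$ because both trunks can be left unmatched. If one requires trunks to
be matched, the theorem covers this case too. For $X$ a point at height $c$,
constant maps then give $\dfd(X,Y)\leq\|g-c\|_\infty\leq\db(X,Y)$.

Connectedness is only a convenience. For graphs without isolated points,
Lemma~\ref{lem:rank} holds with one trunk per component, by additivity. If
$\dfd(X,Y)$ is finite, with the convention $|\infty-\infty|=0$ in
$D(\phi,\psi)$, the two graphs have equally many components. All trunks of
$Y$ are then matched, and the rest of the proof is unchanged.
\end{remark}

\section{Induced Intrinsic Metrics}\label{sec:induced}

Following~\cite{Carriere17}, call a path $\gamma:[0,1]\to\RS$
\emph{admissible} if it is continuous for $\dfd$. For $d\in\{\db,\dfd\}$, its
length $L_d(\gamma)$ is the supremum of
$\sum_id(\gamma(t_i),\gamma(t_{i+1}))$ over all finite partitions of $[0,1]$.
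The \emph{induced intrinsic metric} $\hat d(X,Y)$ is the infimum of the
lengths of admissible paths from $X$ to $Y$. The passage from local to global
in~\cite[Section~4]{Carriere17} now yields the constant $8$ in place of $22$.

\begin{thm}\label{th:intrinsic}
All $X,Y\in\RS$ satisfy
$\frac18\,\hdfd(X,Y)\leq\hdb(X,Y)\leq2\,\hdfd(X,Y)$.
\end{thm}

\begin{proof}
Let $\gamma$ be admissible. Theorem~\ref{th:stab} gives
$L_{\db}(\gamma)\leq2L_{\dfd}(\gamma)$. For the other direction, fix $s<t$ in
$[0,1]$. Let $T$ be the set of $u\in[s,t]$ such that
\[
\dfd(\gamma(s),\gamma(u))\leq8\,L_{\db}(\gamma|_{[s,u]}).
\]
It contains $s$; let $w$ be its supremum. By continuity and
Theorem~\ref{th:main}, we have
$\dfd(\gamma(u),\gamma(w))\leq8\,\db(\gamma(u),\gamma(w))$ for all $u$ near
$w$. Taking such a $u$ in $T$, the triangle inequality shows that $w\in T$.
If $w<t$, taking such a $u$ in $(w,t]$ shows in the same way that $u\in T$,
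which is impossible. So $t\in T$. Summing over the intervals of a partition
gives $L_{\dfd}(\gamma)\leq8L_{\db}(\gamma)$. It remains to take the infimum
over $\gamma$.
\end{proof}

\section{Discussion}

The two distances have separate roles in the proof. The bottleneck distance
fixes the number of components, and with it every error term. The functional
distortion distance only serves to name the components consistently, which is
why its value does not appear in the final estimate. Two questions remain.
\begin{itemize}
\item {\bf What is the best constant?} The factor $1/8$ in
Theorem~\ref{th:main} cannot be raised above $1$, since a small vertical
translation moves a graph by the same amount in both distances. The value $1$
is attained for merge trees~\cite{Beers25}. We do not know whether it is
attained for Reeb graphs.
\item {\bf How large can the neighborhood be?} The radius $a/5$ is limited
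mainly by the inequality $2\e+2\delta<a/2$, which keeps the midpoints of
distinct edges apart in Lemma~\ref{lem:label}. It would be interesting to
find the largest $c$ for which $\dfd(X,Y)<c\,a_f$ and $\db(X,Y)=0$ force $X$
and $Y$ to be isomorphic.
\end{itemize}

\end{document}
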